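\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Asymptotics of high-dimensional selection models with applications in post-selection inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact inference after the lasso and other polyhedral selection rules is derived under Gaussian errors. We determine, up to logarithmic factors, how complex the selection can be before this inference fails for other error distributions. For independent errors with a regular density, we show that the distribution of a linear contrast given selection is close in total variation to that of a Gaussian selection model. For light tails, the average error is essentially the largest coordinate of the contrast times the entropy of the selected model. No randomization is used, and nothing is assumed about the mean or the orientation of the constraints. A second bound holds for every individual selection event, and allows probabilities as small as $\exp(-n^{1/2-\epsilon})$ with $n$ observations. In particular, post-lasso intervals for well-spread contrasts remain conditionally valid with nearly $\sqrt n$ selected variables. The order $\sqrt n$ cannot be improved for any non-Gaussian error distribution, and for polynomial tails of index $q$ the threshold becomes $n^{(q-2)/(2q-2)}$. We also obtain a joint approximation for all selected coefficients, which transfers the repeated-sampling properties of selective posteriors from the Gaussian setting.
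\end{abstract}

\section{Introduction}

When a parameter is chosen after looking at the data, the conditional approach to selective inference works with the distribution of the data given that choice \citep{fithian,review}. Its best known implementation is the polyhedral method of \citet{lee} and \citet{ttlt}. If the errors are Gaussian and the selection event is a polyhedron, inference on a linear contrast of the mean reduces to inference on the location of one truncated Gaussian observation. The method is intended for problems with many candidate parameters, where the selection event has many faces and a very small probability. In these problems an ordinary central limit theorem does not justify the Gaussian assumption.

\citet{gry} showed that selection models built on a regular parametric family of fixed dimension are locally approximated by Gaussian selection models, provided the selection probability stays away from zero. They left open the treatment of regression, of vanishing selection probabilities and of high dimensions. \citet{trtw} justified the polyhedral method for a fixed number of covariates, and showed by example that it can fail when that number grows. Conditional guarantees, some covering rare events, are available for randomized rules acting on a low-dimensional statistic \citep{tt18,panigrahi,bakshi}. High-dimensional central limit theorems over polyhedra, such as that of \citet{cckk}, bound absolute errors, which are far larger than the probabilities on which we need to condition.

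The closest earlier work is \citet{tt17}, which allows the dimension to grow and, unlike ours, does not require the errors to have a density. Its conclusion is marginal over the selected model. It assumes that the truncation limits are well separated and that each constraint depends weakly on each observation, and in the most favorable scaling it admits $\exp\{o(n^{1/8})\}$ candidate models. Its application to the lasso assumes a bounded number of non-zero coefficients.

In this paper we treat regression, vanishing probabilities and high dimensions together. For an arbitrary polyhedral rule and light-tailed errors, we show that inference on a contrast $\eta^\top\mu$ of the mean, with $\|\eta\|=1$, has average conditional error of order
\[
\|\eta\|_\infty\times(\text{entropy of the selected model}+\log\text{ number of constraints}),
\]
up to a logarithmic factor (Section \ref{sec:main}). A similar bound holds for each individual selection event (Section \ref{sec:rare}). For contrasts spread over all observations, these results admit $\exp(n^{1/2-\epsilon})$ candidate models, and we show that the exponent $1/2$ is optimal (Section \ref{sec:sharp}). Section \ref{sec:bayes} gives a joint approximation and its consequences for Bayesian inference.

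\section{Framework}

\subsection{Base model}

We observe $Y=\mu+\sigma\eps\in\R^n$, where $\mu$ is arbitrary and $\eps_1,\ldots,\eps_n$ are independent with mean zero and unit variance. Each $\eps_i$ has a positive, locally absolutely continuous density $f_i$, with score $\psi_i=-f_i'/f_i$. We assume throughout that one of the following conditions holds for all $i$, with a constant $A\geq1$.

\medskip\noindent\textbf{Condition L} (light tails). For some $\tau_i\in[1,2]$, $|\psi_i(x)|\le A(1+|x|)^{\tau_i-1}$ for all $x$, and $x\psi_i(x)\ge |x|^{\tau_i}/A$ for $|x|\ge A$. We write $\tau=\min_i\tau_i$.

\medskip\noindent\textbf{Condition P} (polynomial tails). For some $q>2$ not depending on $i$, $|\psi_i(x)|\le A/(1+|x|)$ and $A^{-1}\le(1+|x|)^{q+1}f_i(x)\le A$ for all $x$.

\medskip
Condition L covers the Laplace, logistic and skew-normal distributions and finite Gaussian mixtures. Condition P covers Student's $t$ with $q$ degrees of freedom. The densities need not be known, symmetric or log-concave.

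\subsection{Selection model}

Let the selection event be $Y\in K$, where $K$ is a polyhedron defined by $m\ge1$ affine inequalities, with probability $\varphi>0$. The parameter of interest is $\theta=\eta^\top\mu$ for a unit vector $\eta$, and we put $Z=\eta^\top Y$. For $Y\in K$, the values of $z$ for which $Y+(z-Z)\eta\in K$ form an interval, whose endpoints $V=(V^-,V^+)$ depend only on $Y-Z\eta$.

With Gaussian errors, the distribution of $Z$ given $V$ and selection is $N_V(\theta,\sigma^2)$, the $N(\theta,\sigma^2)$ distribution restricted to $[V^-,V^+]$. This is a Gaussian selection model whose selection function is an indicator. Its distribution function evaluated at $Z$ is the \textit{truncated Gaussian pivot} $F$, and the values of $\theta$ with $\alpha/2\le F\le1-\alpha/2$ form an exact $1-\alpha$ confidence interval. For general errors, we measure the departure from this model by
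\[
\Delta(K,\eta)=E\left[\,\big\|\mathcal L(Z\mid V,\,Y\in K)-N_V(\theta,\sigma^2)\big\|_{\TV}\;\middle|\;Y\in K\right],
\]
where $\mathcal L$ denotes the distribution. Given selection, $F$ is within $\Delta(K,\eta)$ of the uniform distribution in total variation. Hence the conditional coverage of the interval is within $\Delta(K,\eta)$ of $1-\alpha$, for all $\alpha$.

A \textit{polyhedral rule} is a finite-valued statistic $\hat\omega$ such that each event $\{\hat\omega=\omega\}$ agrees, up to a null set, with a polyhedron $K_\omega$ defined by $m_\omega\geq1$ inequalities. Writing $\varphi_\omega=P(\hat\omega=\omega)$, we define its entropy and its \textit{complexity} as
\[
H=\sum_\omega\varphi_\omega\log(1/\varphi_\omega),\qquad \kappa=1+H+E\log m_{\hat\omega}.
\]
A rule with $N$ possible outcomes has $H\le\log N$ for every $\mu$.

\begin{example}\label{ex:lasso}
Let $X$ be a fixed $n\times p$ design, and suppose that the minimizer of $\frac12\|Y-X\beta\|^2+\lambda\|\beta\|_1$ is always unique. An unpenalized intercept may be included. The active set $\hat M$ together with its signs is a polyhedral rule with $m_\omega\le2p$ \citep{lee}. The contrast $\eta_{M,j}$ for the $j$th coefficient in model $M$ is the unit vector proportional to $X_M(X_M^\top X_M)^{-1}e_j$. Put $\bar k=E|\hat M|$. Summing the entropies of the $p$ individual signs and using concavity gives $H\le\bar k\log(2ep/\bar k)$, so $\kappa$ is at most a constant multiple of $(1+\bar k)\log(2p)$.
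\end{example}

\section{Gaussian approximation of the selection model}

\subsection{Main result}\label{sec:main}

\textbf{Notation}. We use $C$ and $c$ for positive constants that depend only on $A$ and, under Condition P, on $q$. The standard Gaussian density and distribution function are $\phi$ and $\Phi$. Let $\Delta_\delta(K)$ be the supremum of $\Delta(K,\eta)$ over unit vectors with $\|\eta\|_\infty\le\delta$, and define
\[
\Lambda_n(x)=\begin{cases}x\,\log^{1/\tau}(en)&\text{under Condition L},\\ n^{1/q}x^{1-1/q}&\text{under Condition P}.\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $n$, every $\mu$, every polyhedral rule and every $\delta>0$,
\[
E\,\Delta_\delta(K_{\hat\omega})\le C\,\delta\,\Lambda_n(\kappa).
\]
If Condition L holds and each $f_i$ coincides with $\phi$ outside $[-A,A]$, then $\Lambda_n(\kappa)$ can be replaced by $\kappa$.
\end{theorem}

When the right-hand side vanishes, inference conditional on the model actually selected is asymptotically valid with probability tending to one, even though every model may have vanishing probability. The supremum lies inside the expectation, so the contrast can be any function of the selected model. Only the contrast has to be spread over many observations. The constraints may be almost parallel to each other, may involve single observations, and may leave an arbitrarily short truncation interval.

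All proofs are given in the Appendix. The argument has three steps. First, Stein's method bounds $\Delta$ by conditional means of the variables $\psi_i(\eps_i)-\eps_i$, which are uncorrelated with all affine functions of $\eps_i$. Second, we extract Gaussian components from the error densities, a variant of the splitting used for central limit theorems in total variation \citep{bally}. Third, we observe that conditioning a Gaussian vector on a convex set can only reduce its variances. For a partition into convex sets, the total reduction equals the total variance of the conditional mean, which is controlled by the entropy. Entropy was used by \citet{russo} to bound selection bias, which is of order $\sqrt H$ standard errors. The polyhedral method is built to correct for that bias, and the theorem shows that the remaining error is of order $\|\eta\|_\infty H$, up to logarithmic terms.

The scale $\sigma$ need not be known. The derivative of the pivot with respect to $\log\sigma$ is $-2$ times the covariance, under $N_V(\theta,\sigma^2)$, of an indicator with the log-density. The log-density of a log-concave distribution on $\R$ has variance at most one \citep{fmw}. Replacing $\sigma$ by $\hat\sigma$ therefore changes $F$ by at most $|\log(\hat\sigma/\sigma)|$, whatever the truncation interval, and any consistent estimator can be used.

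\subsection{Vanishing selection probabilities}\label{sec:rare}

Theorem \ref{thm:main} averages over the outcomes of a rule. The next result concerns one specified event, which may be much less likely than a typical outcome.

\begin{theorem}\label{thm:rare}
Assume Condition L. For every $\mu$, every unit vector $\eta$ and every polyhedron $K$ defined by $m$ inequalities with probability $\varphi>0$,
\[
\Delta(K,\eta)\le C\,\|\eta\|_\infty\log^{1/\tau}(en)\left\{\log(em)+\log(1/\varphi)\log^2(em)\right\}.
\]
\end{theorem}

Suppose that $\|\eta\|_\infty=O(n^{-1/2})$ and that $m$ is polynomial in $n$. The Gaussian selection model is then valid uniformly over all events and means with $\log(1/\varphi)=o(\sqrt n/\log^3n)$. The additional ingredient is a geometric inequality that does not involve the dimension.

\begin{lemma}\label{lem:poly}
Let $X$ be a standard Gaussian vector in $\R^d$ conditioned on a polyhedron defined by $m$ inequalities with Gaussian measure $e^{-L}$. Then, for an absolute constant $C$,
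\[
d-\tr\Cov(X)\le C\left\{\log(em)+L\log^2(em)\right\}.
\]
\end{lemma}

For polyhedra containing the origin, the bound on total convex influence of \citet{dns} gives $d-E\|X\|^2\le Ce^L\log(em)$. Lemma \ref{lem:poly} replaces the exponential dependence on $L$ by a linear one. Its proof is inspired by the satisfiability coding lemma of \citet{ppz}.

\subsection{Examples}

\begin{example}
\textbf{Lasso (ctd.)}. Theorem \ref{thm:main} and Example \ref{ex:lasso} give the following.
\end{example}

\begin{corollary}\label{cor:lasso}
For every $\mu$, $\lambda$ and $\delta$,
\[
E\max_{j\in\hat M}\Delta(K_{\hat\omega},\eta_{\hat M,j})\le P\Big(\max_{j\in\hat M}\|\eta_{\hat M,j}\|_\infty>\delta\Big)+C\,\delta\,\Lambda_n\{(1+\bar k)\log(2p)\}.
\]
\end{corollary}

Neither a linear model nor sparsity of the signal is assumed. For contrasts with $\|\eta\|_\infty=O(n^{-1/2})$, conditional validity holds when
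\begin{equation}\label{eq:thresholds}
(1+\bar k)\log(2p)=o\big(\sqrt n/\log^{1/\tau}n\big)\quad\text{or}\quad (1+\bar k)\log(2p)=o\big(n^{(q-2)/(2q-2)}\big),
\end{equation}
under Conditions L and P respectively. For instance, let the columns of $X$ have unit norm, entries at most $B/\sqrt n$ and pairwise inner products at most $1/(2k)$ in absolute value. For $|M|\le k$, the columns of $(X_M^\top X_M)^{-1}$ have $\ell_1$ norm at most $2$ and its diagonal entries are at least $1$, so $\|\eta_{M,j}\|_\infty\le2B/\sqrt n$. Designs with independent random signs have this property with probability tending to one when $k^2\log(2p)=o(n)$.

\begin{example}
\textbf{Forward stepwise regression}. The variables entering in the first $k$ steps, in order and with their signs at entry, form a polyhedral rule with at most $(2p)^k$ outcomes and $m_\omega\le2pk$ \citep{ttlt}. Thus $\kappa\le Ck\log(2p)$, and \eqref{eq:thresholds} applies with $k$ in place of $\bar k$.
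\end{example}

\begin{example}\label{ex:winners}
\textbf{Inference on winners}. Take $N\geq2$ populations with $n_0$ observations each, and select the $k$ with the largest sample means. Here $\kappa\le Ck\log N$, and the contrast for a selected mean has $\|\eta\|_\infty=n_0^{-1/2}$. Under Condition L, the average conditional error is at most $Ck\,n_0^{-1/2}\log N\log^{1/\tau}(en)$, uniformly in the population means.
\end{example}

\begin{example}
\textbf{Randomization}. Following \citet{splitting}, apply a polyhedral rule to $Y+\gamma W$, with $W\sim N(0,\sigma^2I)$, and base inference on $\eta^\top(Y-W/\gamma)$. In the space of $(Y,W)$, this contrast is orthogonal to every constraint, so there is no truncation. Under Condition L, Theorems \ref{thm:main} and \ref{thm:rare}, applied in dimension $2n$, bound the conditional error of the ordinary Gaussian interval for every $\gamma>0$.
\end{example}

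\subsection{Sharpness}\label{sec:sharp}

The first part of the next result shows that complexity of order $\sqrt n$ defeats every non-Gaussian error distribution. The second shows that the breakdown occurs for the lasso itself, when it is used to remove outliers before estimating a mean, a problem studied under Gaussian errors by \citet{chenbien}.

\begin{theorem}\label{thm:sharp}
Let $\mu=0$ and $\sigma=1$, let the errors have a common density $f$, and fix $h>0$. Let $G\sim N(0,1)$.
\begin{enumerate}
\item Suppose $f\ne\phi$. There are polyhedral rules for which $m_\omega$ and $\log(1/\varphi_\omega)$ are $O(\sqrt n)$ uniformly in $\omega$, and contrasts with $\|\eta_\omega\|_\infty=n^{-1/2}$, such that $F$ converges in distribution to $\Phi(G+h)$.
\item Suppose that $f$ is an asymmetric Laplace density with a heavier right tail, or that it satisfies Condition P with $x^{q+1}f(\pm x)\to c_\pm$ as $x\to\infty$, where $c_+>c_-$. For odd $n$, apply the lasso with design $I_n$ and an unpenalized intercept, and make inference on the intercept in the selected model. There are penalties $\lambda_n$ such that $F$ converges in distribution to $\Phi(G-h)$, while $E|\hat M|$ is of order $\sqrt n/\log n$ in the first case and of order $n^{(q-2)/(2q-2)}$ in the second.
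\end{enumerate}
\end{theorem}

In both parts even the unconditional coverage fails, and its limit is arbitrarily close to zero for large $h$. Part 2 matches both thresholds in \eqref{eq:thresholds} up to a factor $\log n$. For non-Gaussian densities that coincide with $\phi$ outside a bounded interval, part 1 and Theorem \ref{thm:main} match exactly: $\kappa=o(\sqrt n)$ is sufficient when $\delta=n^{-1/2}$, and $\kappa=O(\sqrt n)$ is not.

Two simple examples explain the other assumptions. Take $\mu=0$, $\sigma=1$ and $\eta=n^{-1/2}(1,\ldots,1)^\top$. First, the event $\sum_i(Y_i-\bar Y)^2\le n$ is convex, has probability tending to $1/2$ and does not truncate $Z$. For IID light-tailed errors with $E\eps_1^3\neq0$, the bivariate central limit theorem shows that the conditional limit of $Z$ is not Gaussian. Thus the dependence on $m$ in Theorem \ref{thm:rare} cannot be removed, and Theorem \ref{thm:main} does not extend to arbitrary partitions. Second, if the errors are random signs, rounding $\sum_iY_i$ to an integer between $-n$ and $n$ is a polyhedral rule with $\kappa=O(\log n)$ and $\Delta=1$. Some smoothness of the errors is therefore necessary.

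\section{Selective posterior distributions}\label{sec:bayes}

Bayesian selective inference combines a prior with the likelihood of the selection model. After the lasso, this is usually done jointly for all the selected coefficients, which calls for a multivariate approximation. Suppose that each cell has the form
\[
K_\omega=\{y\colon Q_\omega^\top y\in K_\omega',\ (I-Q_\omega Q_\omega^\top)y\in K_\omega''\},
\]
where $Q_\omega$ has $r_\omega$ orthonormal columns and $K'_\omega,K''_\omega$ are polyhedra. The lasso has this form, with $Q_\omega$ spanning the active columns \citep{lee}. Let $\Delta^*_\omega$ be the total variation distance between the distribution of $Q_\omega^\top Y$ given $\hat\omega=\omega$ and the $N(Q_\omega^\top\mu,\sigma^2I)$ distribution restricted to $K'_\omega$. Let $h_\omega$ be the largest leverage, that is, the largest diagonal entry of $Q_\omega Q_\omega^\top$.

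\begin{theorem}\label{thm:joint}
For every $\mu$ and every $\delta>0$,
\[
E\,\Delta^*_{\hat\omega}\le P(h_{\hat\omega}>\delta^2)+C\,\delta\,\Lambda_n(1+H+E\,r_{\hat\omega}).
\]
\end{theorem}

For the lasso with $\bar k\le k$ and leverages of order $k/n$, the bound vanishes under Condition L when $k^{3/2}\log(2p)\log^{1/\tau}n=o(\sqrt n)$. The selective posterior built from the Gaussian likelihood is a function of $(\hat\omega,Q_{\hat\omega}^\top Y)$. For any prior, the conditional coverage of its credible sets for $Q_\omega^\top\mu$ is therefore within $\Delta^*_\omega$ of the coverage under Gaussian errors. The same holds for the selective maximum likelihood estimator and the tests derived from it.

For a single contrast, Theorems \ref{thm:main} and \ref{thm:rare} give the same transfer under weaker conditions. For example, \citet{gry} show that, in a Gaussian location model with a bounded, increasing and non-constant selection function, the posterior probability below the true value under a uniform prior is stochastically larger than a uniform variable. In Example \ref{ex:winners} the truncation is one-sided, so this result applies for every value of $V$. The frequentist behavior of the posterior, including its miscalibration, then carries over to non-Gaussian errors and a growing number of populations.

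\section{Discussion}

The reliability of the polyhedral method without Gaussian errors is governed by the spread of the contrast, the complexity of the selection and the tails of the errors. The number of covariates enters only through the complexity, and the orientation of the constraints plays no role. For well-spread contrasts and light tails, the method tolerates complexity up to about $\sqrt n$, and in general no more.

Our results concern validity. With non-Gaussian errors the statistics used by the method are not sufficient, and we make no claim of efficiency. Logarithmic gaps remain between the upper and lower bounds, and we do not know whether the range of model sizes in Theorem \ref{thm:joint} is optimal. The theory also does not cover discrete responses, or pivots that condition on a union of polyhedra, such as the lasso active set without its signs.

\appendix
\section{Appendix}

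\subsection{Preliminaries}

An affine change of variables preserves polyhedra, so we take $\mu=0$, $\sigma=1$ and $Y=\eps$. Put $\xi_i(x)=\psi_i(x)-x$. We write $E_K$ for expectation given $\eps\in K$, $\KL$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. We use the variational inequality $E_{\nu'}g\le\KL(\nu'\mid\nu)+\log E_\nu e^g$, and the following standard facts. In (a)--(c), $\nu$ is a standard Gaussian distribution restricted to a convex set.
\begin{itemize}
\item[(a)] The covariance of $\nu$ is at most $I$. If $X\sim\nu$ and $\|a\|\le1$, then $a^\top X$ is constant or has a density $\phi\,e^{-w}$ with $w\colon\R\to(-\infty,\infty]$ convex. This class of distributions is closed under translations, and under $X\mapsto\sqrt{1-t}X+\sqrt tG$ for an independent $G\sim N(0,1)$ \citep{sw}.
\item[(b)] $W_2^2(\nu',\nu)\le2\KL(\nu'\mid\nu)$, and $\KL(\cdot\mid\nu)$ is convex along $W_2$ geodesics \citep{villani}. In particular, the squared norm of the mean of a distribution is at most twice its relative entropy from the standard Gaussian.
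\item[(c)] $\int|g-\int g\,d\nu|\,d\nu\le C\int\|\nabla g\|\,d\nu$ for weakly differentiable $g\in L^1(\nu)$, with $C$ absolute \citep{bl}.
\item[(d)] If $S\ge0$ has mean $\bar s$ and a log-concave density $\pi$, then $P(S\ge\bar s)\ge1/e$ \citep{lv}. Also, $\pi(0)\bar s\le1$ and $P(S\ge s)\le\exp\{1-s/(e\bar s)\}$. The last two bounds follow from the convexity of $-\log P(S\ge s)$ and Markov's inequality at $s=e\bar s$.
\end{itemize}

\begin{lemma}\label{lem:atoms}
Let $f$ be one of the error densities, and $\xi(x)=\psi(x)-x$. For $k\in\mathbb Z$ there are Gaussian densities $\phi_k$, weights $p_k>0$, intervals $I_k$ on which $1+|x|$ varies by a factor of at most $4$, and functions $\Xi_k$ vanishing outside $I_k$, such that
\[
\sum_kp_k\phi_k\le f,\quad\sum_k\Xi_k=\xi f,\quad\int\Xi_k=\int x\,\Xi_k=0,\quad|\Xi_k(x)|\le C(1+|x|)\,p_k\phi_k(x).
\]
If $f=\phi$ outside $[-A,A]$, then $\Xi_k=0$ whenever $I_k$ does not meet $[-A,A]$.
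\end{lemma}

\begin{proof}
Put $w(x)=1+|x|$. Let $\ell=w^{1-\tau}$ under Condition L, where $\tau$ here denotes the exponent of $f$, and let $\ell=w$ under Condition P. In both cases $|\psi|\le A/\ell$ and $1/w\le\ell\le w$. For $x\ge0$ and $j=0,1$,
\begin{equation}\label{eq:tail}
\int_x^\infty w\,\ell^jf\le C\,w(x)\ell(x)^{j+1}f(x),
\end{equation}
and similarly on the negative half-line. Under Condition P this is a direct calculation using $q>2$. Under Condition L it follows from $f(x+u)\le Cf(x)e^{-cu/\ell(x)}$ for $u\ge0$.

Let $F_1(x)=\int_x^\infty tf(t)\,dt-f(x)$ and $F_2(x)=\int_{-\infty}^xF_1$. Then $F_2''=\xi f$. Since $f$ has mean zero and unit variance, $\int tf(t)\,dt=\int F_1=0$, so both integrals can be taken over whichever tail does not contain the origin. By \eqref{eq:tail},
\begin{equation}\label{eq:F}
|F_2|\le Cw\ell^2f,\qquad|F_2'|\le Cw\ell f,\qquad|F_2''|\le Cwf.
\end{equation}
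If $f=\phi$ outside $[-A,A]$, then $F_1$ and $F_2$ vanish there.

Define $x_0=0$, $x_{k+1}=x_k+\ell(x_k)$ for $k\ge0$, and $x_{-k}=-x_k$. Let $\ell_k=\ell(x_k)$ and $I_k=[x_{k-1},x_{k+1}]$. On $I_k$, the functions $w$, $\ell$ and $f$ are comparable to their values at $x_k$. Take a smooth partition of unity $\chi_k$, supported on $I_k$, with $|\chi_k^{(j)}|\le C\ell_k^{-j}$ for $j\le2$. Set $\Xi_k=(\chi_kF_2)''$. These functions sum to $\xi f$ and have the two vanishing moments. By \eqref{eq:F}, $|\Xi_k|\le Cwf(x_k)$.

Let $\phi_k$ be the $N\{x_k,\ell_k^2/(4A+4)\}$ density and $p_k=c\,\ell_kf(x_k)$. On $I_k$, $p_k\phi_k$ is comparable to $f(x_k)$, which gives the bound on $\Xi_k$. To choose $c$ so that $\sum_kp_k\phi_k\le f$, it suffices to show that
\begin{equation}\label{eq:dom}
\sum_k\frac{f(x_k)}{f(x)}\,e^{-2(A+1)u_k^2}\le C,\qquad u_k=\frac{|x-x_k|}{\ell_k}.
\end{equation}
Under Condition L, let $d_k=|\int_{x_k}^xdt/\ell(t)|$. Then $f(x_k)\le f(x)e^{Ad_k}$. Since $\ell_k\le1$,
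\[
d_k\le|x-x_k|\{w(x_k)+|x-x_k|\}^{\tau-1}\le u_k+u_k^\tau\le2+2u_k^2.
\]
The $k$th term of \eqref{eq:dom} is thus at most $Ce^{-d_k}$. These bounds have a bounded sum, because the integral of $1/\ell$ between consecutive knots is at least one. Under Condition P, $w(x_k)=\ell_k=2^{|k|}$. With $z_k=2^{-|k|}w(x)$, we have $u_k\ge z_k-1$ and $f(x_k)/f(x)\le A^2z_k^{q+1}$. The sum of $z^{q+1}\exp\{-(z-1)_+^2\}$ along a geometric progression of ratio $2$ is bounded, and \eqref{eq:dom} follows.
\end{proof}

The next lemma is a form of the Stein kernel bound of \citet{cpu}.

\begin{lemma}\label{lem:stein}
Let $X$ belong to the class in (a), with mean $b$ and variance $v\le1$. If $\beta$ is bounded and $\int\beta\phi=\int x\beta\phi=0$, then $|E\beta(X)|\le4\|\beta\|_\infty(b^2+1-v)$.
\end{lemma}

\begin{proof}
We first show that $\|\mathcal L(X)-N(b,1)\|_{\TV}\le2(1-v)$. By the closure property in (a) and lower semicontinuity of total variation, we may assume that $X$ has density $\phi(x-b)e^{-w(x)}$ with $w$ convex and $w'$ Lipschitz. Integration by parts gives $Ew'(X)=0$ and, for Lipschitz $g$,
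\[
E\{g'(X)-(X-b)g(X)\}=\Cov\{w'(X),g(X)\}.
\]
Since $w'$ and $\|g'\|_\infty x\pm g(x)$ are increasing, the absolute value of this covariance is at most $\|g'\|_\infty\Cov\{w'(X),X\}=\|g'\|_\infty(1-v)$. The solution of Stein's equation for an indicator has $\|g'\|_\infty\le2$, which proves the claim.

The function $b\mapsto\int\beta(x)\phi(x-b)\,dx$ and its derivative vanish at zero. Its second derivative is at most $\|\beta\|_\infty\int|\phi''|\le\|\beta\|_\infty$ in absolute value. Hence $|E\beta(X)|\le\|\beta\|_\infty\{b^2/2+4(1-v)\}$.
\end{proof}

\subsection{The conditional score}

Apply Lemma \ref{lem:atoms} to each $f_i$, and generate the errors independently as follows. With probability $p_{ik}$, draw $\eps_i$ from $\phi_{ik}$, let $U_i\sim N(0,1)$ be its standardized value, and let $\zeta_i$ record the label $k$. With the remaining probability, draw $\eps_i$ from the normalized remainder $f_i-\sum_kp_{ik}\phi_{ik}$, and let $\zeta_i$ record this fact and the value of $\eps_i$. Let $\mathcal A$ be the set of indices of the first kind. Given $\zeta$, the vector $U=(U_i)_{i\in\mathcal A}$ is standard Gaussian, and $\eps$ is an affine function of $U$. For an event $K$ and $R\geq1$, define
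\[
D(K)=E_K\sum_{i\in\mathcal A}(1-U_i^2),\qquad t_R(K)=E_K\sum_{i=1}^n|\eps_i|\ind(|\eps_i|>R).
\]

\begin{proposition}\label{prop:core}
Let $K$ have probability $\varphi>0$ and be the disjoint union of convex Borel sets $K^1,\ldots,K^N$. Let $B_1,\ldots,B_N$ be linear maps of rank at most $r$. On $K$, let $J$ be the index of the set containing $\eps$, and $\mathcal G=\sigma(J,B_J\eps)$. Then, for all $R\ge1$,
\[
\sum_{i=1}^nE_K\big|E_K\{\xi_i(\eps_i)\mid\mathcal G\}\big|\le CR\left\{8\log(N/\varphi)+4r+D(K)\right\}+C\,t_R(K),
\]
and the term in braces is non-negative. If each $f_i$ equals $\phi$ outside $[-A,A]$ and $R=A$, the last term can be omitted.
\end{proposition}

\begin{proof}
Let $\beta_i=\Xi_{ik}(\eps_i)/\{p_{ik}\phi_{ik}(\eps_i)\}$ if $\zeta_i$ is the label $k$, and $\beta_i=0$ if $i\notin\mathcal A$. By Bayes' rule, $E(\beta_i\mid\eps)=\xi_i(\eps_i)$, so we may replace $\xi_i(\eps_i)$ by $\beta_i$ on the left-hand side. Write $\beta_i=\beta_i'+\beta_i''$, where $\beta_i'$ retains the labels for which $I_{ik}$ meets $[-R,R]$. Then $|\beta_i''|\le C|\eps_i|\ind(|\eps_i|>R)$, which accounts for the term $Ct_R(K)$. In the special case, $\beta_i''=0$.

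By Jensen's inequality, it suffices to bound the contribution of $\beta_i'$ with $\mathcal G$ replaced by $\mathcal G'=\sigma(\mathcal G,\zeta)$. Given $\zeta$, the variable $\beta_i'$ is a function of $U_i$, bounded by $CR$ and orthogonal to $1$ and $U_i$ under $N(0,1)$. Given $\zeta$ and $J=j$, the vector $U$ is standard Gaussian restricted to a convex set, and knowing $B_j\eps$ is equivalent to knowing $\Pi U$ for an orthogonal projection $\Pi$ of rank at most $r$. Given $\mathcal G'$, therefore, $(I-\Pi)U$ is standard Gaussian on the kernel of $\Pi$, restricted to a convex set. So each $U_i$ belongs to the class in (a).

Let $b_i$ and $v_i\le1$ be the mean and variance of $U_i$ given $\mathcal G'$. By Lemma \ref{lem:stein},
\[
\sum_iE_K|E_K(\beta_i'\mid\mathcal G')|\le CR\,E_K\sum_{i\in\mathcal A}(b_i^2+1-v_i)=CR\left\{2E_K\|b\|^2+D(K)\right\}.
\]
In particular, the last expression is non-negative.

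It remains to bound $E_K\|b\|^2$. Given $\zeta$ and $J=j$, the distribution of $U$ has relative entropy $L_j=-\log P(K^j\mid\zeta)$ from the standard Gaussian. By the chain rule, $L_j$ is the sum of a marginal term for $\Pi U$ and an average conditional term for $(I-\Pi)U$. With expectations under this distribution, the variational inequality and (b) give
\[
L_j\ge\tfrac14E\|\Pi U\|^2-\tfrac r2\log2+\tfrac12E\big\|E\{(I-\Pi)U\mid\Pi U\}\big\|^2.
\]
As $b=\Pi U+E\{(I-\Pi)U\mid\Pi U\}$ is an orthogonal sum, $E\|b\|^2\le4L_j+2r$. Finally, $E_Ke^{L_J}\le N/\varphi$, so $E_KL_J\le\log(N/\varphi)$ by Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a polyhedron $K$ and a unit vector $\eta$. For a measurable $h(z,v)\in[0,1]$, let $\bar h(v)$ be its mean under $z\sim N_v(0,1)$. Then $\Delta(K,\eta)=\sup_hE_K\{h(Z,V)-\bar h(V)\}$. For $z\in[v^-,v^+]$, define
\[
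g(z,v)=\frac1{\phi(z)}\int_{v^-}^z\{h(u,v)-\bar h(v)\}\phi(u)\,du.
\]
This function satisfies $\partial_zg-zg=h-\bar h$ and vanishes at finite endpoints. Also, $|g|\le\min\{\Phi(z),1-\Phi(z)\}/\phi(z)\le\sqrt{\pi/2}$. The limits $V$ are constant along lines parallel to $\eta$, so $g(Z,V)\ind(\eps\in K)$ is bounded and locally absolutely continuous along each such line. Integrating by parts along these lines against $\prod_if_i$ gives
\[
E_K\{h(Z,V)-\bar h(V)\}=E_K\Big\{g(Z,V)\sum_i\eta_i\xi_i(\eps_i)\Big\}.
\]

Each of $V^-$ and $V^+$ is either infinite or the maximum, respectively minimum, of at most $m$ affine functions of $\eps$. Partition $K$ according to the smallest indices attaining this maximum and this minimum. There are at most $m^2$ pieces, all convex, and on each of them $(Z,V)$ is an affine function of rank at most $3$. Proposition \ref{prop:core} then yields
\begin{equation}\label{eq:master}
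\Delta(K,\eta)\le C\|\eta\|_\infty\Big[R\big\{16\log m+8\log(1/\varphi)+12+D(K)\big\}+t_R(K)\Big].
\end{equation}
The expression in square brackets is non-negative and does not depend on $\eta$.

Now apply \eqref{eq:master} to each cell of the rule, multiply by $\varphi_\omega$ and sum. Since the cells partition the sample space,
\[
\sum_\omega\varphi_\omega D(K_\omega)=E\sum_{i\in\mathcal A}(1-U_i^2)=0.
\]
Therefore
\[
E\,\Delta_\delta(K_{\hat\omega})\le C\delta\Big[R\kappa+\sum_iE\{|\eps_i|\ind(|\eps_i|>R)\}\Big].
\]
Under Condition L, $f_i(x)\le Ce^{-c|x|^\tau}$, and the sum is bounded when $R$ is a large multiple of $\log^{1/\tau}(en)$. Under Condition P, the sum is at most $CnR^{1-q}$, and we take $R=(n/\kappa)^{1/q}$ if $\kappa\le n$. If $\kappa>n$ the claim is trivial, because every unit vector has $\|\eta\|_\infty\ge n^{-1/2}$. For the last assertion of the theorem, take $R=A$ and omit the tail term.

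\subsection{Proof of Lemma \ref{lem:poly}}

After discarding redundant inequalities, write the polyhedron as $\{x\colon s_l(x)\ge0,\ l\le m\}$, where $s_l(x)=b_l-a_l^\top x$, $\|a_l\|=1$, and each inequality defines a facet. If there are no facets there is nothing to prove. Let $\bar s_l=Es_l(X)$. Let $\pi_l>0$ be the density of $s_l(X)$ at zero, that is, the integral of the density of $X$ over the $l$th facet. The divergence theorem, applied to $(x-EX)e^{-\|x\|^2/2}$, gives
\begin{equation}\label{eq:div}
\mathcal D:=d-\tr\Cov(X)=\sum_l\pi_l\bar s_l.
\end{equation}

Fix $t\in(0,1)$, and let $W=X+tG$ for an independent standard Gaussian vector $G$. Given $W=w$, $X$ is Gaussian with mean $w/(1+t^2)$ and covariance $t^2(1+t^2)^{-1}I$, restricted to the polyhedron. Let $\pi_l(w)$ and $\bar s_l(w)$ be the corresponding conditional quantities, and put $\rho_l=E\{\pi_l(W)\bar s_l(W)\}$. We have $E\pi_l(W)=\pi_l$ and, by (d), $0<\rho_l\le1$. We bound $\sum_l\rho_l$ from above, and then each $\rho_l$ from below.

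\textbf{(A)} Let $W'=(tX-G)/\sqrt{1+t^2}$, which is $X$ centered and scaled by the Gaussian mean and variance above. Applying \eqref{eq:div} conditionally on $W$,
\[
\sum_l\rho_l=d-E\tr\Cov(W'\mid W)=d-E\|W'\|^2+E\|E(W'\mid W)\|^2.
\]
Here $d-E\|W'\|^2=t^2(d-E\|X\|^2)/(1+t^2)\le t^2\mathcal D$. The pair $(W/\sqrt{1+t^2},W')$ is an orthogonal transformation of $(X,G)$, so it has relative entropy $L$ from the standard Gaussian. By the chain rule and (b), $E\|E(W'\mid W)\|^2\le2L$. Hence
\begin{equation}\label{eq:A}
\sum_l\rho_l\le t^2\mathcal D+2L.
\end{equation}

\textbf{(B)} Fix $l$, drop it from the notation, and put $\lambda=\log(e/\rho)\ge1$. We show that
\begin{equation}\label{eq:B}
\pi\bar s\le47\,t^{-1}\rho\lambda.
\end{equation}
Let $\nu$ be the distribution of $(X,G)$. Let $\nu_0$ have density $\pi(W)\bar s(W)/\rho$ with respect to $\nu$, and let $\nu_1$ be $\nu$ conditioned on $s(X)\ge\bar s$. By (d), $\KL(\nu_0\mid\nu)\le\lambda-1$ and $\KL(\nu_1\mid\nu)\le1$. By (b), $W_2^2(\nu_0,\nu_1)\le4\lambda$.

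Take an optimal coupling of $(X_0,G_0)\sim\nu_0$ and $(X_1,G_1)\sim\nu_1$. For $u\in[0,1]$, let $(X_u,G_u)$ be their linear interpolation and $W_u=X_u+tG_u$. Then $E\|W_1-W_0\|^2\le8\lambda$ and $s(X_t)\ge t\bar s$. By (b), the distribution of $(X_t,G_t)$ has relative entropy at most $\lambda$ from $\nu$.

Define $\Gamma(x,w)=-\log P\{s(X)\ge s(x)\mid W=w\}$. Under $\nu$, $\Gamma(X,W)$ is standard exponential. The variational inequality, applied to $\Gamma/2$, gives $E\Gamma(X_t,W_t)\le2\lambda+2\log2\le4\lambda$.

The distribution of $X$ given $W=w$ is the exponential tilt by $(w-w_0)/t^2$ of its distribution given $W=w_0$. By (a), all such tilts have covariance at most $t^2I$. The Cauchy--Schwarz inequality therefore gives, for every Borel set $S$,
\[
P(X\in S\mid W=w)^2\le P(X\in S\mid W=w_0)\exp(\|w-w_0\|^2/t^2).
\]
We use this with $w=W_t$, $w_0=W_0$ and $S=\{x\colon s(x)\ge t\bar s\}$. Together with the tail bound in (d), it yields
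\[
2\Gamma(X_t,W_t)\ge\frac{t\bar s}{e\,\bar s(W_0)}-1-\|W_1-W_0\|^2.
\]
By the definition of $\nu_0$, $E\{1/\bar s(W_0)\}=\pi/\rho$. Taking expectations gives $t\pi\bar s/(e\rho)\le17\lambda$, which proves \eqref{eq:B}.

To conclude, note that $\rho\log(e/\rho)\le\rho\log(em)+1/m$. Combining \eqref{eq:div}, \eqref{eq:A} and \eqref{eq:B},
\[
\mathcal D\le47\,t^{-1}\left\{(t^2\mathcal D+2L)\log(em)+1\right\}.
\]
For $t=1/\{94\log(em)\}$, the coefficient of $\mathcal D$ on the right is $1/2$, and the lemma follows.

\subsection{Proof of Theorem \ref{thm:rare}}

Put $L=\log(1/\varphi)$. Given $\zeta$, the event $K$ is a polyhedron in $U$ defined by $m$ inequalities, with Gaussian measure $P(K\mid\zeta)$. By Jensen's inequality, $E_K\{-\log P(K\mid\zeta)\}\le L$. Since $E\|X\|^2\ge\tr\Cov(X)$ for any random vector, Lemma \ref{lem:poly} gives
\[
D(K)\le C\{\log(em)+L\log^2(em)\}.
\]
Let $R$ be a large multiple of $\log^{1/\tau}(en)$. For a small $c>0$, the variational inequality and independence give
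\[
c\,t_R(K)\le L+\sum_iE\{e^{c|\eps_i|}\ind(|\eps_i|>R)\}\le L+C.
\]
Substituting both bounds in \eqref{eq:master} proves the theorem.

\subsection{Proof of Theorem \ref{thm:sharp}}

\textbf{Part 1}. Let $S=\eps_1+\eps_2+\eps_3$. By the theorem of \citet{klr}, the identity $E(S\mid\eps_1-\eps_2,\eps_2-\eps_3)=0$ holds only for Gaussian errors. A finite signed measure on $\R^2$ that vanishes on all half-planes is zero. Hence there are $b\in\R$ and a non-zero $a\in\R^3$, with coordinates summing to zero, such that
\[
\gamma=E\big[S\,\operatorname{sign}\{a^\top(\eps_1,\eps_2,\eps_3)-b\}\big]>0.
\]

Let $k=\lfloor h\sqrt n/\gamma\rfloor$, and let $\hat\omega=(s_1,\ldots,s_k)$ record this sign for each of the first $k$ disjoint triples of observations. Then $m_\omega=k$ and $\log(1/\varphi_\omega)=O(k)$. Let $\eta_\omega$ have entries $s_l/\sqrt n$ on the $l$th triple and $1/\sqrt n$ elsewhere. It is orthogonal to every constraint, so $F=\Phi(Z)$. With $S_l$ the sum of the $l$th triple,
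\[
Z=n^{-1/2}\sum_{l\le k}s_lS_l+n^{-1/2}\sum_{i>3k}\eps_i.
\]
The first term tends to $h$ in probability and the second is asymptotically $N(0,1)$.

\textbf{Part 2}. The lasso minimizes $\frac12\sum_i(Y_i-b-u_i)^2+\lambda\sum_i|u_i|$. Its intercept $\hat b$ solves $\sum_i\operatorname{clip}_\lambda(Y_i-b)=0$, where $\operatorname{clip}_\lambda$ is the projection onto $[-\lambda,\lambda]$, and the solution is unique for odd $n$. The active set is $\hat M=\{i\colon|Y_i-\hat b|>\lambda\}$. The contrast $\eta$ is the normalized indicator of the complement of $\hat M$.

Let $\bar F(\lambda)=P(|\eps_1|>\lambda)$. For both families and large $\lambda$, $E\{\eps_1\ind(|\eps_1|>\lambda)\}$ is positive and of order $\lambda\bar F(\lambda)$, and $f(\pm\lambda+u)=O\{\bar F(\lambda)\}$ uniformly in $|u|\le1$. Choose $\lambda=\lambda_n\to\infty$ with
\[
\sqrt n\,E\{\eps_1\ind(|\eps_1|>\lambda)\}=h.
\]
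Then $\lambda$ is of order $\log n$ in the first case and $n^{1/(2q-2)}$ in the second. So $k_n=n\bar F(\lambda)\asymp\sqrt n/\lambda$ has the stated order.

Let $M_0=\{i\colon|\eps_i|>\lambda\}$. The variance of $n^{-1/2}\sum_{i\in M_0}\eps_i$ tends to zero, so this sum tends to $h$ in probability. Consequently,
\[
b_0=\frac{\sum_{i\notin M_0}\eps_i+\lambda\sum_{i\in M_0}\operatorname{sign}(\eps_i)}{n-|M_0|}=O_P(n^{-1/2}).
\]
For fixed $B$, the expected number of errors within $B/\sqrt n$ of $\pm\lambda$ is $O(1/\lambda)$, which tends to zero. It follows that $\hat b=b_0$ and $\hat M=M_0$ with probability tending to one, and that $\sqrt n\min_{i\in\hat M}|\hat u_i|\to\infty$ in probability.

Within the selected cell, adding $z\eta$ to $Y$ leaves the residuals unchanged and changes each active $\hat u_i$ by $-z/(n-|\hat M|)^{1/2}$. Hence $V^\pm-Z\to\pm\infty$ in probability. Moreover, $Z$ equals $(n-|M_0|)^{-1/2}\sum_{i\notin M_0}\eps_i$ with probability tending to one, and this converges in distribution to $N(-h,1)$. The limit of $F$ follows.

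Finally, monotonicity of the estimating equation and Chebyshev's inequality give $P(|\hat b|>1)=O(1/n)$. Thus $E|\hat M|\le n\bar F(\lambda-1)+O(1)=O(k_n)$. The matching lower bound holds because $|\hat M|/k_n\to1$ in probability.

\subsection{Proof of Theorem \ref{thm:joint}}

Fix a cell $K$ with $r\ge1$, and drop the index $\omega$. Let $T=Q^\top\eps$, and let $\nu$ be the standard Gaussian distribution restricted to $K'$. Write $f=\prod_if_i$, whose gradient is integrable. Given $K$, the density of $T$ is proportional on $K'$ to
\[
p(z)=\int_{K''}f(x+Qz)\,dx,
\]
where $x$ ranges over the orthogonal complement of the columns of $Q$. The function $p$ is weakly differentiable. The density $g$ of $\mathcal L(T\mid K)$ with respect to $\nu$ is proportional to $p(z)e^{\|z\|^2/2}$, so that
\[
\nabla\log g(z)=-E_K\{Q^\top\xi(\eps)\mid T=z\},\qquad\xi(\eps)=\{\xi_i(\eps_i)\}_{i\le n}.
\]
The rows of $Q$ have norm at most $\sqrt h$. By (c),
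\[
\Delta^*\le C\,E_K\|\nabla\log g(T)\|\le C\sqrt h\sum_iE_K\big|E_K\{\xi_i(\eps_i)\mid T\}\big|.
\]
Apply Proposition \ref{prop:core} with $N=1$ and $B_1=Q^\top$, and bound $\Delta^*_\omega$ by one on the cells with $h_\omega>\delta^2$. Since the bound in Proposition \ref{prop:core} is non-negative, its weighted sum over the remaining cells is at most its weighted sum over all cells. In that sum the terms $D(K_\omega)$ cancel. Choosing $R$ as in the proof of Theorem \ref{thm:main}, with $1+H+E\,r_{\hat\omega}$ in place of $\kappa$, completes the proof.

\end{document}
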